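\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On zero-cycles and abelian relations over the algebraic closure of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be the algebraic closure of a finite field and $X$ a smooth projective $k$-variety. By a theorem of Kato and Saito \cite{ks}, the Albanese map
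\[
CH_0(X)^0\longrightarrow Alb_X(k)
\]
is an isomorphism. Spie{\ss} and Szamuely \cite{ss} extended this to open subvarieties of $X$. In view of Roitman's theorem \cite{ro}, the part of the statement that is special to $k$ is that $CH_0(X)^0$ is torsion. Dually, a function $X(k)\to\bQ$ is constant if it sums to zero over every cycle rationally equivalent to zero. Over $\bC$ this fails, even when the Albanese variety is trivial \cite{mu}. The customary proof over $k$ joins two points by a curve and uses the finiteness of its Jacobian over a finite field. It needs rational functions of unbounded degree.

We show here that a single algebraic family of relations is enough, and that it need have nothing to do with rational equivalence. Consider dominant morphisms of varieties $p_i:R\to X_i$ $(0\le i\le n)$ and the equation
\begin{equation}\label{eq:rel}
\varphi_0\circ p_0=\varphi_1\circ p_1+\dots+\varphi_n\circ p_n
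\end{equation}
in unknown functions $\varphi_i$ on $X_i$. Over $\bC$, its local holomorphic solutions are the abelian relations of web geometry \cite{gr,pp}. They include Abel's addition theorem and the functional equations of the logarithm and the dilogarithm. There are also trivial solutions, coming from common quotients of $X_0$ and $X_i$. Over $k$ we determine all solutions, with no regularity or growth condition on the $\varphi_i$: only the trivial ones exist.

\begin{theorem}\label{thm:main}
Let $k$ be the algebraic closure of a finite field and let $p_i:R\to X_i$ $(0\le i\le n)$ be dominant morphisms of $k$-varieties. Denote by $L_i$ the algebraic closure of $k(X_i)$ in $\overline{k(R)}$. There exist a dominant generically finite morphism $\pi:\wt R\to R$ and dominant morphisms $r_i:\wt R\to Y_i$ $(1\le i\le n)$, with $k(Y_i)\subset L_0\cap L_i$, having the following property. Whenever functions $\varphi_i:X_i(k)\to\bQ$ satisfy (\ref{eq:rel}) on $R(k)$, there are functions $\chi_i:Y_i(k)\to\bQ$ with
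\[
\varphi_0\circ p_0\circ\pi=\chi_1\circ r_1+\dots+\chi_n\circ r_n .
\]
\end{theorem}

In particular, $\varphi_0$ is constant on a dense open set if $L_0\cap L_i=k$ for all $i\geq1$. It follows that a family of zero-cycles of nonzero degree whose points have no common first integral spans all zero-cycles on a dense open set, with rational coefficients (Proposition \ref{prop:family}). The simplest instance is the following.

\begin{theorem}\label{thm:lin}
With $k$ as above, let $\overline X\subset\bP^N_k$ be a closed subvariety of dimension $d\ge1$ and $X\subset\overline X$ a dense open subset. Every zero-cycle on $X$ has a positive multiple which is an integral combination of cycles $\Lambda\cdot\overline X$, where $\Lambda$ is a linear subspace of codimension $d$ meeting $\overline X$ in a finite subset of $X$.
\end{theorem}

The embedding is arbitrary and $X$ may be singular. For example, every nonzero rational function on a smooth plane curve over $k$ has a power which is a product of ratios of linear forms, however large the genus. Both theorems are false over every other algebraically closed field (Remark \ref{rem:sharp}).

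The proof uses real inner products on spaces of functions on $\bF_q$-points. Proving a vanishing theorem from near-orthogonality is an idea that goes back to Garland \cite{ga}. In Section 4 we show that functions coming from two quotients of $R$ are nearly orthogonal, apart from a contribution of the common quotient and of certain Frobenius elements. This estimate combines the construction of quotients by chains of fibres (see \cite{ko}, IV.4) with a relative form of Tao's algebraic regularity lemma \cite{ta}. We prove the form we need by Tao's method of squaring the kernel; for model-theoretic treatments and related Hilbert space results see \cite{ps,ch}. Near-orthogonality does not give Theorem \ref{thm:main} directly, because the terms on the right of (\ref{eq:rel}) may be arbitrarily large compared with their sum, and because passing to a cover to remove the Frobenius elements creates new ones. The induction of Section 5 deals with both difficulties. It leads to an exact algebraic analogue of Hoeffding's decomposition \cite{ho} (Corollary \ref{cor:dec}).

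These results fall short of the central open problems on zero-cycles. We do not prove the conjecture of Bloch and Beilinson that the Albanese map is bijective over $\overline{\bQ}$, nor Parshin's conjecture on higher Chow groups over finite fields. Our method also gives no control of denominators: we do not know whether, for smooth projective $X$, differences of linear sections generate rational equivalence integrally.

Concerning notation, a variety is an integral separated $k$-scheme of finite type. A \emph{fibration} is a flat surjective morphism with geometrically irreducible fibres, which need not be reduced. We fix a prime $\ell$ invertible in $k$ and an embedding $\overline{\bQ}_\ell\subset\bC$.

\section{Review of Point Counts}

An $\bF_q$-form of a quasi-projective $k$-scheme $Z$ has a Frobenius endomorphism $\sigma$, and we write $Z^\sigma\subset Z(k)$ for its set of fixed points. We need the usual estimates with constants that do not depend on the form.

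\begin{lemma}\label{lem:weil}
Let $f:Z\to S$ be a morphism of quasi-projective $k$-schemes with fibres of dimension at most $r$, and $\cG$ a lisse $\overline{\bQ}_\ell$-sheaf on $Z$. There is a constant $C$ such that for every $q$, every $\bF_q$-form of $(f,\cG)$ for which the Frobenius eigenvalues on the stalks of $\cG$ are roots of unity, and every $s\in S^\sigma$, we have
\[
\Big|\sum_{z\in Z_s^\sigma}\mathrm{tr}(\sigma\mid\cG_z)-\mathrm{tr}\big(\sigma\mid H^{2r}_c(Z_s,\cG)\big)\Big|\le Cq^{r-1/2}.
\]
\end{lemma}

\begin{proof}
Apply Grothendieck's trace formula to $Z_s$. The eigenvalues on $H^i_c(Z_s,\cG)$ have absolute value at most $q^{i/2}$ by (\cite{de}, 3.3.4). The dimensions of these groups are bounded because the sheaves $R^if_!\cG$ are constructible.
\end{proof}

For the constant sheaf this is the Lang--Weil estimate
\begin{equation}\label{eq:lw}
\#Z_s^\sigma=\nu q^r+O(q^{r-1/2}),
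\end{equation}
where $\nu$ is the number of $\sigma$-stable components of $Z_s$ of dimension $r$. Recall also that if $Z_s$ is irreducible of dimension $r$, then $H^{2r}_c(Z_s,\cG)(r)$ is the space of coinvariants of the generic stalk of $\cG|_{Z_s}$.

If $Z$ is irreducible, we give real functions on $Z^\sigma$ the inner product
\[
\langle\varphi,\psi\rangle=q^{-\dim Z}\sum_{z\in Z^\sigma}\varphi(z)\psi(z).
\]

\section{Models and Chains of Fibres}

Fix an algebraically closed extension $\Omega$ of $k$ of finite transcendence degree. Let $\cL$ be a finite set of algebraically closed fields between $k$ and $\Omega$, which contains $\Omega$ and is closed under intersections. Choose a finitely generated extension $K_0\subset\Omega$ of $k$ containing a transcendence basis of each $L\in\cL$.

A \emph{level} is a finite Galois extension $K$ of $K_0$ in $\Omega$. Let $\Gamma$ be its Galois group. Each $L\in\cL$ is the algebraic closure of $K_0\cap L$, so $K\cap L$ is stable under $\Gamma$ and algebraically closed in $K$. Denote by $\Gamma_L$ the quotient of $\Gamma$ acting faithfully on $K\cap L$.

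A \emph{model} of level $K$ consists of quasi-projective varieties $X_L$ with function fields $K\cap L$, such that $\Gamma_L$ acts freely on $X_L$ and each inclusion $L'\subset L$ in $\cL$ induces a fibration $X_L\to X_{L'}$. We write $R=X_\Omega$ and $p_L:R\to X_L$. To \emph{shrink} a model is to replace $R$ by a $\Gamma$-stable dense open subset and each $X_L$ by the image of this subset. The result is again a model.

Models exist. Indeed, start with any equivariant system of varieties with the given function fields. The generic fibres of the transition maps are geometrically irreducible, so flatness, geometric irreducibility of the fibres and freeness of the actions hold over dense open sets. Now shrink $R$ so that it maps into all of these. We say that a statement holds for \emph{small models} if it holds for every shrinking of some model. Finitely many such statements hold simultaneously for small models.

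Let $\wt K\supset K$ be a higher level, with group $\wt\Gamma$, and put $\Delta=\mathrm{Gal}(\wt K|K)$. For a small model of level $K$, the normalisations $\wt X_L$ of $X_L$ in $\wt K\cap L$ form a model of level $\wt K$, and $\wt X_L\to X_L$ is an \'etale Galois cover whose group is the image of $\Delta$. To see this, divide a model of level $\wt K$ by $\Delta$ and shrink.

Once finitely many models and other geometric data are given, we descend them, together with the group actions, to a finite field $\bF$. From then on $\bF_q$ denotes a sufficiently large extension of $\bF$, with Frobenius endomorphism $\Fr_q$. Implied constants may depend on the geometric data, but not on $q$ or on the functions under consideration.

For $g\in\Gamma$ the endomorphism $\sigma=g^{-1}\Fr_q$ is the Frobenius of an $\bF_q$-form of the model. We write $X_L^g$ for its fixed points on $X_L$, and $X_L[q]$ for the union of the $X_L^g$. As the action is free, each $x\in X_L[q]$ has a unique \emph{Frobenius element} $\gamma(x)\in\Gamma_L$ with $\Fr_q(x)=\gamma(x)x$. The set $\wt X_L[q]$ is the preimage of $X_L[q]$.

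\medskip
Now fix $L,L'\in\cL$ and a model, and abbreviate
\begin{equation}\label{eq:not}
X=X_L,\quad X'=X_{L'},\quad Y=X_{L\cap L'},\quad p=p_L,\quad p'=p_{L'}.
\end{equation}
Let $Z_m\subset R^{2m}$ be the scheme of \emph{chains} $(\rho_1,\dots,\rho_{2m})$, defined by
\[
p'(\rho_{2i-1})=p'(\rho_{2i})\quad(1\le i\le m),\qquad p(\rho_{2i})=p(\rho_{2i+1})\quad(1\le i<m).
\]
The maps $e_0=p(\rho_1)$ and $e_1=p(\rho_{2m})$ from $Z_m$ to $X$ are composites of base changes of $p$ and $p'$, hence are fibrations. In particular $Z_m$ is irreducible. So is $X\times_YX$.

\begin{lemma}\label{lem:chain}
For large $m$ the morphism $e=(e_0,e_1):Z_m\to X\times_YX$ is dominant.
\end{lemma}

\begin{proof}
We use points with values in an algebraically closed field $\Omega'$ of infinite transcendence degree over $k$. For $\xi\in X(\Omega')$ let $D_m(\xi)\subset X_{\Omega'}$ be the closure of $e_1(e_0^{-1}(\xi))$. These sets are irreducible and contain $\xi$. They increase with $m$, since the last entry of a chain may be repeated. Hence they are equal to a fixed set $D(\xi)$ for large $m$. Concatenation of chains shows that $D(p\rho)=D(p\rho')$ whenever $p'\rho=p'\rho'$.

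Take $\rho\in R(\Omega')$ generic over $k$, with images $\xi,\xi',\eta$ in $X,X',Y$. For a $k$-automorphism $\tau$ of $\Omega'$ we have $\tau D(\xi)=D(p\tau\rho)$. Thus $\tau$ preserves $D(\xi)$ if it fixes either $\xi$ or $\xi'$. The smallest field of definition of the reduced subscheme $D(\xi)$ therefore lies in the perfect closure of $k(\xi)\cap k(\xi')=k(\eta)$. Since $D(\xi)$ contains $\xi$, which is a generic point of $X_\eta$ over $k(\eta)$, it contains the whole fibre $X_\eta$. This proves dominance.
\end{proof}

\section{Near-Orthogonality}

We keep the notation (\ref{eq:not}). Given a higher level $\wt K$, partition $\wt X[q]$ into the sets
\[
C(h,\wt y)=\{\wt x\in\wt X[q]:\ \gamma(\wt x)=h,\ \wt x\mapsto\wt y\}\qquad(h\in\wt\Gamma_L,\ \wt y\in\wt Y[q]).
\]
The group $\Delta$ permutes these sets, so their images form a partition of $X[q]$. We call its members \emph{cells}. Each cell lies in one of the sets $X^g$ and in one fibre over $Y$.

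\begin{proposition}\label{prop:mix}
There is an $\varepsilon>0$ such that the following holds for every sufficiently high level $\wt K$ and for small models. Let $g\in\Gamma$, let $\varphi:X^g\to\bR$ have sum zero on every cell, and let $\psi:X'^g\to\bR$ be arbitrary. Then on $R^g$ we have
\[
\langle p^*\varphi,p'^*\psi\rangle=O(q^{-\varepsilon})\,\|\varphi\|\,\|\psi\|.
\]
\end{proposition}

\begin{proof}
Fix a model. It suffices to prove the estimate on this model for $\varphi$ supported in a suitable $\Gamma$-stable dense open set $X^\circ\subset X$ over which the cells are defined. Indeed, let $R^*\subset p^{-1}(X^\circ)$ define a shrinking, and extend functions $\varphi,\psi$ on the shrunken model by zero. The complement of $R^*$ has smaller dimension in each fibre of $p$ or $p'$ that meets $R^*$. By the Cauchy--Schwarz inequality it contributes $O(q^{-1})\|\varphi\|\|\psi\|$ to the inner product. We shall make $X^\circ$ smaller several times.

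Put $\sigma=g^{-1}\Fr_q$, and define an operator $T$ by $\langle T\varphi,\psi\rangle=\langle p^*\varphi,p'^*\psi\rangle$. Take $Z=Z_m$ as in Lemma \ref{lem:chain}. Expanding the matrix products gives
\begin{equation}\label{eq:chain}
\langle (T^*T)^m\varphi,\varphi\rangle=q^{-\dim Z}\sum_{z\in Z^\sigma}\varphi(e_0z)\varphi(e_1z).
\end{equation}
If $\|\varphi\|=1$, the spectral theorem and Jensen's inequality bound $\|T\varphi\|^{2m}$ by the left-hand side. So it is enough to show that (\ref{eq:chain}) is $O(q^{-1/4})\|\varphi\|^2$; we may then take $\varepsilon=1/(8m)$.

\smallskip\noindent\emph{Step 1: reduction to a kernel.}
Put $d=\dim X-\dim Y$ and $s=\dim Z-\dim X-d$. Choose a $\Gamma$-stable dense open $U\subset X\times_YX$ with $U_{\mathrm{red}}$ smooth, over which the fibres of $e$ are nonempty of dimension $s$ and $\cE=R^{2s}e_!\overline{\bQ}_\ell(s)$ is lisse. The stalks of $\cE$ are permutation modules on the $s$-dimensional components of the fibres. Hence $\cE$ has finite monodromy, and Frobenius acts on its stalks with finite order. Let $\kappa(x,x')$ be the trace of $\sigma$ on the stalk at $(x,x')\in U^\sigma$.

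We may assume that $X^\circ$ lies in the images of both projections $U\to X$. Then $Z\setminus e^{-1}(U)$ is a proper closed subset in every fibre of $e_0$ and of $e_1$ over $X^\circ$. As $2|\varphi(e_0z)\varphi(e_1z)|\le\varphi(e_0z)^2+\varphi(e_1z)^2$, it contributes $O(q^{-1})\|\varphi\|^2$ to (\ref{eq:chain}). By (\ref{eq:lw}), the expression (\ref{eq:chain}) therefore equals
\[
q^{-\dim X-d}\sum_{y\in Y^\sigma}\ \sum_{(x,x')\in U_y^\sigma}\kappa(x,x')\varphi(x)\varphi(x')+O(q^{-1/2})\|\varphi\|^2 .
\]
It remains to prove, uniformly for $y\in Y^\sigma$ in the image of $X^\circ$, that
\begin{equation}\label{eq:fibre}
\sum_{(x,x')\in U_y^\sigma}\kappa(x,x')\varphi(x)\varphi(x')=O(q^{d-1/4})\sum_{x\in X_y^\sigma}\varphi(x)^2 .
\end{equation}

Let $G$ be the absolute Galois group of the function field of $U_{\mathrm{red}}$. This field contains two copies of $k(X)$; let $H\subset G$ be the closed normal subgroup fixing the separable closures of both. Write $\cE=\cE_1\oplus\cE_2$, where $\cE_1$ is the sum of the irreducible constituents on which $H$ acts trivially and $\cE_2$ is the sum of the others. Then $\cE_2$ has no nonzero $H$-invariants. The decomposition depends only on the two projections of $U$, so it is preserved by $\sigma$. Accordingly $\kappa=\kappa_1+\kappa_2$, with both terms bounded. We prove (\ref{eq:fibre}) for each of them.

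\smallskip\noindent\emph{Step 2: the kernel $\kappa_1$.}
Since the monodromy is finite, for all sufficiently high levels $\wt K$ the sheaf $\cE_1$ is constant on the preimage of $U$ in $\wt X\times_Y\wt X$. Here we take for $\wt X$ a model of level $\wt K$ which is an \'etale cover of $X^\circ$.

Two cells over $y$ lift to sets $C(h,\wt y)$ and $C(h',\wt y)$ with the same $\wt y$. The product of these sets is the fixed point set of the endomorphism $(h^{-1}\Fr_q,h'^{-1}\Fr_q)$ of the irreducible scheme $\wt X_{\wt y}\times\wt X_{\wt y}$, and this endomorphism lifts $\sigma$. On a geometrically constant sheaf over a geometrically connected scheme, Frobenius has the same trace at all rational points. So $\kappa_1(x,x')$ depends only on the cells of $x$ and $x'$.

Only $O(q^{2d-1})$ pairs in $X_y^\sigma\times X_y^\sigma$ lie outside $U$. Over $X^\circ$, the matrix $\kappa_1$, extended by zero, thus differs from a matrix that is constant on products of cells by a matrix of Hilbert--Schmidt norm $O(q^{d-1/2})$. A matrix constant on products of cells annihilates $\varphi$. This proves (\ref{eq:fibre}) for $\kappa_1$.

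\smallskip\noindent\emph{Step 3: the kernel $\kappa_2$.}
On the scheme of triples $(x,x',z)$ with $(x,z),(x',z)\in U$ consider the sheaf $\cG=\cE_2(x,z)\otimes\cE_2^\vee(x',z)$. Let $f$ be the projection to $(x,x')\in X\times_YX$. We claim that $R^{2d}f_!\cG$ vanishes on a dense open set $U'$.

If not, then by constructibility its stalks are nonzero on a dense open set. Put $E=\overline{k(Y)}$. This open set contains a point $(\xi,x')$, where $\xi$ is a geometric generic point of $X_E$ and $x'\in X_E(E)$. The sheaves $\cE_2(\xi,\cdot)$ and $\cE_2(x',\cdot)$ are semisimple and the tensor product of the first with the dual of the second has nonzero coinvariants. They therefore have a common irreducible constituent. View them as representations of the subgroup $G_1\supset H$ of $G$ fixing the separable closure of the first copy of $k(X)$. The first is the restriction of $\cE_2$ to $G_1$, so it has no nonzero $H$-invariants. The second is pulled back from an open subset of $X_E$, so $H$ acts trivially on it. This contradiction proves the claim.

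We may assume that $U'_y$ is nonempty for all $y$ in the image of $X^\circ$. Let $M$ be the matrix $\kappa_2$ on $X^\sigma_y\times X^\sigma_y$, extended by zero. By Lemma \ref{lem:weil}, the entries of $MM^*$ are $O(q^{d-1/2})$ at pairs in $U'$. The remaining $O(q^{2d-1})$ entries are $O(q^d)$. Hence the operator norm of $M$ satisfies
\[
\|M\|^4\le\sum_{x,x'}|(MM^*)_{x,x'}|^2=O(q^{4d-1}),
\]
which gives (\ref{eq:fibre}) for $\kappa_2$.
\end{proof}

\section{The Classification of Abelian Relations}

We work in the space of real functions on $R[q]=\coprod_{g\in\Gamma}R^g$, with the sum of the inner products on the $R^g$. Given $L\in\cL$ and a finite set $A$ of functions $\Gamma\to\bR$, put
\[
V(L,A)=\Big\{\sum_{a\in A}(a\circ\gamma)\cdot p_L^*f_a\ :\ f_a:X_L[q]\to\bR\Big\}.
\]
We call this a \emph{block of type $L$}. It is defined for every model of level $K$ and every $q$. A finite family of subspaces $V_i$, depending on $q$, is \emph{well placed} if for large $q$ every $v\in\sum V_i$ can be written as $\sum v_i$ with $v_i\in V_i$ and $\|v_i\|=O(\|v\|)$.

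Blocks have the following concrete description. For $h\in\Gamma_L$ let $A_h$ be the span of the restrictions of the members of $A$ to the preimage of $h$ in $\Gamma$. An element $v\in V(L,A)$ is the same as a family of functions $\varphi_g:X_L^g\to\bR$, with $v=p_L^*\varphi_g$ on $R^g$, such that
\begin{equation}\label{eq:block}
(\varphi_g(x))_{g\mapsto\gamma(x)}\in A_{\gamma(x)}\qquad\text{for all }x\in X_L[q].
\end{equation}
Since the fibres of $p_L$ are irreducible, (\ref{eq:lw}) gives for two such elements
\begin{equation}\label{eq:ip}
\langle v,v'\rangle=\sum_g\langle\varphi_g,\varphi'_g\rangle+O(q^{-1/2})\|v\|\|v'\|.
\end{equation}

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item Finitely many blocks of the same type are well placed, and their sum is a block of that type.
\item Let $\wt K$ be a higher level. Identify functions on $R[q]$ with $\Delta$-invariant functions on $\wt R[q]$, and let $\wt V$ be the block of level $\wt K$ defined by $L$ and the pull-back of $A$. Then $\wt V$ is $\Delta$-stable and $\wt V^\Delta=V(L,A)$.
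\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the blocks $V(L,A^i)$ is $V(L,\bigcup A^i)$. For each $h$ choose a linear section of $\bigoplus_i A^i_h\to\sum_iA^i_h$, and apply it to the vectors (\ref{eq:block}). By (\ref{eq:ip}) the resulting decomposition is bounded. For the second assertion, the functions $a\circ\gamma$ are $\Delta$-invariant, and the $\Delta$-average of a function on $\wt X_L[q]$ comes from $X_L[q]$.
\end{proof}

The identification in the lemma multiplies all inner products by the constant $\#\Delta$. We can now prove the main technical result.

\begin{proposition}\label{prop:key}
Let $\cM\subset\cL$ be closed under intersections, and let $V_0,\dots,V_n$ be blocks of level $K$ with types $L_0,\dots,L_n\in\cM$.
\begin{enumerate}
\item For small models, $V_0,\dots,V_n$ are well placed.
\item Suppose that $L_0$ is maximal in $\cM$ and that $L_j\ne L_0$ for $j\geq1$. Then there are a level $\wt K\supset K$ and blocks $\wt W_j$ of level $\wt K$ and type $L_0\cap L_j$ such that, for small models and large $q$,
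\[
V_0\cap(V_1+\dots+V_n)\subset\wt W_1+\dots+\wt W_n .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\#\cM$, for all levels at once; the empty case is trivial. Choose a maximal element $L$ of $\cM$, taking $L=L_0$ for the second assertion. By Lemma \ref{lem:block}(1) we may merge the blocks of type $L$, adding a zero block if there is none. So we may assume that $V_0=V(L,A)$ is the only one.

Choose $\wt K$ so high that Proposition \ref{prop:mix} holds for all the pairs $(L,L_j)$ with $j\geq1$. Let $\wt W_j$ be the block of level $\wt K$ and type $L\cap L_j$ defined by the products $ab$, where $a\in A$ and $b$ runs through the characteristic functions of the fibres of $\wt\Gamma\to\wt\Gamma_L$. It is $\Delta$-stable and contained in $\wt V_0$. Put
\[
W_j=\wt W_j^\Delta\subset V_0,\qquad W=\sum_{j\ge1}W_j,\qquad S=\sum_{j\ge1}V_j .
\]
The blocks $\wt V_j$ and $\wt W_j$ $(j\ge1)$ have types in $\cM\setminus\{L\}$, which is closed under intersections. By induction they are well placed. Averaging over $\Delta$, we conclude that
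\begin{equation}\label{eq:wp}
V_1,\dots,V_n,W_1,\dots,W_n\ \text{ are well placed.}
\end{equation}

Let $u\in V_0$ be orthogonal to $W$, and let $(\varphi_g)$ be the corresponding family of functions. Fix $j\ge1$, and let $\varphi'_g$ be obtained by averaging $\varphi_g$ over the cells attached to the pair $(L,L_j)$. The Frobenius element $\gamma$ is constant on each cell, so $(\varphi_g')$ satisfies (\ref{eq:block}) and defines an element $w\in V_0$. The cell of a point is determined by the Frobenius element of a lift to $\wt X_L$ together with the image of that lift in $\wt X_{L\cap L_j}$. Hence $w\in W_j$. By (\ref{eq:ip}),
\[
0=\langle u,w\rangle=\sum_g\|\varphi_g'\|^2+O(q^{-1/2})\|u\|\|w\|,
\]
and therefore $\|w\|=O(q^{-1/2})\|u\|$. The functions $\varphi_g-\varphi_g'$ have sum zero on every cell, so Proposition \ref{prop:mix} applies to $u-w$ on each $R^g$. We obtain, for some $\varepsilon>0$,
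\[
\langle u,v_j\rangle=O(q^{-\varepsilon})\|u\|\|v_j\|\qquad(v_j\in V_j,\ j\geq1).
\]
Also $u$ is orthogonal to each $W_j$. Decomposing $t\in W+S$ by means of (\ref{eq:wp}), we find that for large $q$
\begin{equation}\label{eq:angle}
|\langle u,t\rangle|\le\tfrac12\|u\|\|t\|\qquad(u\in V_0\cap W^\perp,\ t\in W+S).
\end{equation}

Any $v\in V_0+S$ has the form $u+t$ with $u$ and $t$ as in (\ref{eq:angle}), and then $\|u\|^2+\|t\|^2\le2\|v\|^2$. Decompose $t$ using (\ref{eq:wp}) and add its components in the $W_j\subset V_0$ to $u$. This proves the first assertion.

If $v\in V_0\cap S$, write $v=u+w$ with $w\in W$ and $u\in V_0\cap W^\perp$. Then $u\in W+S$, so taking $t=u$ in (\ref{eq:angle}) gives $u=0$. Thus $v\in W$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L_0\subset L_i$ for some $i\ge1$, take $Y_i=X_0$ and let the other $Y_j$ be points. Otherwise $L_0$ is maximal in the set $\cM$ of intersections of nonempty subfamilies of $L_0,\dots,L_n$. Put $\Omega=\overline{k(R)}$ and $\cL=\cM\cup\{\Omega\}$, and choose $K_0\supset k(R)$ as in Section 3. A small model of level $K_0$ maps compatibly to the given varieties $R$ and $X_i$. So we may assume that $R$ and $X_i=X_{L_i}$ belong to such a model.

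Apply Proposition \ref{prop:key}(2) to the blocks $V_i=V(L_i,\{1\})$. Fix a model for which it holds, and put $Y_i=\wt X_{L_0\cap L_i}$. None of these choices depends on $q$ or on the $\varphi_i$. If (\ref{eq:rel}) holds, then for large $q$ the restriction of $\varphi_0\circ p_0\circ\pi$ to $\wt R[q]$ lies in $\sum\wt W_i$. On the subset $\wt R(\bF_q)$ the Frobenius element is trivial, so there every element of $\wt W_i$ is pulled back from $Y_i$.

Now regard
\[
\sum_{i\ge1}\chi_i(r_i\rho)=\varphi_0(p_0\pi\rho)\qquad(\rho\in\wt R(k))
\]
as a system of linear equations over $\bQ$ in the unknown values of the $\chi_i$. Every finite subset of $\wt R(k)$ lies in $\wt R(\bF_q)$ for arbitrarily large $q$. So every finite subsystem has a real solution, hence a rational one. The right-hand sides therefore define a linear form on the span of the left-hand sides. Any extension of this form solves the whole system.
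\end{proof}

The theorem can be restated in terms of fields. For a finitely generated extension $K$ of $k$, let $\cF(K)$ be the space of germs, at the generic point, of $\bQ$-valued functions on the $k$-points of a variety with function field $K$. An inclusion of fields induces an injection of these spaces. For an arbitrary extension of $k$ define $\cF$ by passing to the direct limit.

\begin{corollary}\label{cor:dec}
Let $L$ and $L'$ run through the algebraically closed fields between $k$ and $\Omega$. There are subspaces $\cF^\circ(L)\subset\cF(L)$ such that, for every $L$,
\[
\cF(L)=\bigoplus_{L'\subset L}\cF^\circ(L').
\]
\end{corollary}

\begin{proof}
Take for $\cF^\circ(L)$ any complement of $\sum_{L'\subsetneq L}\cF(L')$ in $\cF(L)$. The summands span $\cF(L)$ by induction on the transcendence degree. Given a relation among nonzero elements of distinct summands, choose a term whose field $L_0$ is maximal. By Theorem \ref{thm:main} this term lies in a sum of spaces $\cF(L_0\cap L_i)$ with $L_0\cap L_i\ne L_0$. So it is zero, a contradiction.
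\end{proof}

\section{Proof of Theorem \ref{thm:lin}}

We first treat general families of zero-cycles.

\begin{proposition}\label{prop:family}
Let $x_0,\dots,x_n:R\to X$ be dominant morphisms of varieties, and let $L_i$ be the algebraic closure of $x_i^*k(X)$ in $\overline{k(R)}$. Assume that $L_0\cap L_i=k$ for $i\ge1$. Let $m_0,\dots,m_n$ be integers with $m_0\ne0$ and $\sum m_i\ne0$. Then there is a dense open $U\subset X$ such that every zero-cycle on $U$ is a $\bQ$-linear combination of the cycles $\sum_im_i[x_i(\rho)]$ with $\rho\in R(k)$.
\end{proposition}

\begin{proof}
Take $\pi:\wt R\to R$ as in Theorem \ref{thm:main}, and let $U$ be a dense open subset of the image of $x_0\circ\pi$. Suppose that $\varphi:X(k)\to\bQ$ sums to zero on all the given cycles. The varieties $Y_i$ are points, so the theorem shows that $\varphi$ takes a constant value $c$ on $U(k)$. Choosing $\rho$ with all $x_i(\rho)$ in $U$ gives $c\sum m_i=0$, whence $c=0$. Thus every linear form on $\bQ[X(k)]$ that vanishes on the given cycles vanishes on $\bQ[U(k)]$.
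\end{proof}

We turn to Theorem \ref{thm:lin}. If $\overline X$ has degree one, each point is a linear section. Assume that it has degree $n+1\ge2$. By Bertini's theorem, there is a dense open subset of the Grassmannian $\mathrm{Gr}$ over which $\Lambda$ meets $\overline X$ transversally in $n+1$ smooth points of $X$. On a connected finite \'etale cover $R$ of this open set, these points are given by morphisms $x_0,\dots,x_n:R\to X$.

The triples $(\Lambda,x,x')$ with $x\neq x'$ in $\Lambda\cap X$ form a Grassmann bundle over the complement of the diagonal in $X\times X$. Passing through two distinct points imposes $2d$ conditions on $\Lambda$, so this bundle is irreducible of dimension $\dim\mathrm{Gr}$. For $i\ge1$ the map $(\Lambda,x_0,x_i)$ from $R$ to it is quasi-finite, hence dominant. It follows that $(x_0,x_i):R\to X\times X$ is dominant, and therefore $L_0\cap L_i=k$. By Proposition \ref{prop:family}, all points of a dense open set $U\subset X$ lie in the $\bQ$-span of the linear sections.

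Finally, let $x\in X(k)$ be arbitrary. The closed set $\overline X\setminus U$ has dimension less than $d$. So the intersection $\Lambda$ of $d$ general hyperplanes through $x$ meets $\overline X$ in a finite subset of $U\cup\{x\}$. Then $\Lambda\cdot\overline X$ is a positive multiple of $[x]$ plus a cycle on $U$. Hence $[x]$ also lies in the span, and clearing denominators completes the proof. \qed

\begin{corollary}
Let $C\subset\bP^N_k$ be a smooth connected projective curve and $f\in k(C)^\times$. Some positive power of $f$ is a product of ratios of linear forms.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:lin} we have $m\,\mathrm{div}(f)=\sum n_j\,\mathrm{div}(l_j)$ with $m>0$ and linear forms $l_j$. Comparing degrees gives $\sum n_j=0$. Thus $f^m$ and $\prod l_j^{n_j}$ differ by a constant, which is a root of unity.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $k'$ be an algebraically closed field that is not algebraic over a finite field. Then there is a nonzero homomorphism $\lambda:k'^\times\to\bQ$, and it is not constant on any dense open set. The identity $\lambda(xy)=\lambda(x)+\lambda(y)$ shows that Theorem \ref{thm:main} fails over $k'$. The smooth locus of a nodal plane cubic can be identified with $\mathbb{G}_m$ so that collinear triples have product $1$. Then $\lambda$ sums to zero on every linear section, so Theorem \ref{thm:lin} fails as well.
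\end{remark}

\end{document}
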